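\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{\blacksquare}

\begin{document}

\title{Abelian Cantor groups resolve \\ rational cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every compact metric space $X$ is the orbit space of an action of $\prod_{m\geq 2}\z/m\z$ on a compact metric space whose covering dimension equals the rational cohomological dimension of $X$. All isotropy groups can be taken finite cyclic, and the action can be taken free when the rational dimension is one. This settles a problem of Levin whose one-dimensional case was open. We also determine which abelian Cantor groups provide such resolutions, and which provide free ones in dimension one.
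\\\\
{\bf Keywords:} Cohomological Dimension, Extension Theory, Transformation Groups
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10, 22C05 (54F45)
\end{abstract}

\section{Introduction}

All maps and actions in this paper are continuous, and actions need not be effective. A compactum is a compact metric space, and a Cantor group is an infinite metrizable profinite group. We write $\dim X$ for the covering dimension. For an abelian group $G$, $\dim_G X$ is the least $n$, possibly infinite, such that the \v Cech group $H^{n+1}(X,F;G)$ is zero for all closed $F\subset X$. We denote by $\mathcal P$ the set of primes, by $\z_m$ the group $\z/m\z$, by $A_p$ the $p$-adic integers and by $G^\N$ the product of countably many copies of $G$.

If a Cantor group $\Gamma$ acts on a compactum $Z$, then $\dim_\q Z/\Gamma\leq\dim Z$. Levin showed that there is no other restriction on the orbit space.

\begin{theorem}{\rm (\cite{levin})}\label{levin}
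A compactum with $\dim_\q=n$ is the orbit space of an action of some Cantor group on an $n$-dimensional compactum. For $n=1$ there is a free such action.
\end{theorem}

He asked whether the group can be chosen abelian, or even a product of finite cyclic groups \cite[Problem 1.5]{levin}. Dranishnikov and West \cite{dw} had shown that every compactum is the orbit space of an action of $\z_p^\N$ on a compactum with $\dim_{\z_p}\leq1$. Using their theorem for (i), Levin later obtained the following partial answer, the strongest that we know of.

\begin{theorem}{\rm (\cite{abelian})}\label{known}
Let $X$ be a compactum.

(i) If $\dim_\q X\leq n$ and $n\geq2$, then $X$ is the orbit space of an action of $\prod_{p\in\mathcal P}\z_p^\N$ on a compactum of dimension at most $n$.

(ii) If $\dim_\q X=1$ and $2\leq d=\dim X<\infty$, then $X$ is the orbit space of a free action of an abelian Cantor group on a compactum of dimension at most $\min\{d-1,[d/2]+2\}$.
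\end{theorem}

The case $n=1$ was left open. It was not even known whether an abelian Cantor group acting on a one-dimensional compactum can have a three-dimensional orbit space \cite[Section 3]{abelian}. Our main result solves the problem in full and extends the freeness clause of Theorem \ref{levin} to all dimensions in the form of finite isotropy.

\begin{theorem}\label{main}
Let $X$ be a compactum and $X_0$ a closed, possibly empty, subset with $\dim_\q X_0\leq1$. Then the group $\Gamma=\prod_{m\geq2}\z_m$ acts on a compactum $Z$ so that $X=Z/\Gamma$ and the projection $\gamma:Z\lo X$ has the following properties:

(i) $\dim\gamma^{-1}(A)=\dim_\q A$ for every non-empty closed $A\subset X$;

(ii) every isotropy group is finite cyclic, and the points with non-trivial isotropy form a set of dimension at most $1$;

(iii) the action is free on $\gamma^{-1}(X_0)$.

\noindent In particular $\dim Z=\dim_\q X$, and the action can be taken free if $\dim_\q X=1$.
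\end{theorem}

Non-trivial isotropy cannot be avoided for any $n\geq 2$; compare the example in \cite{levin}. Indeed, the cone over a compactum with $\dim_\q=n-1$ and $\dim\geq n$ has $\dim_\q=n$ and $\dim>n$. All its finite coverings are trivial, so the orbit map of any free Cantor group action over it has a section.

The primes can also be treated separately. For a non-empty set $P\subset\mathcal P$, let $\z[P^{-1}]$ be the subring of $\q$ generated by the numbers $1/p$, $p\in P$.

\begin{theorem}\label{local}
Let $X$ be a compactum with $\dim_{\z[P^{-1}]}X=1$. Then $X$ is the orbit space of

(i) an action of $\prod_{p\in P}\z_p^\N$ on a one-dimensional compactum;

(ii) a free action of $\prod_{p\in P}A_p^\N$ on a one-dimensional compactum.
\end{theorem}

There are compacta with $\dim_{\z[1/p]}=1$ of every positive covering dimension, including infinity (see \cite{dw}). Hence Theorem \ref{local} gives positive answers to the first four questions at the end of \cite{abelian}. The groups in it turn out to be the right ones.

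\begin{theorem}\label{groups}
Let $\Gamma$ be an abelian Cantor group and $n\geq1$ an integer.

(i) Every compactum with $\dim_\q=n$ is the orbit space of an action of $\Gamma$ on an $n$-dimensional compactum if and only if $\Gamma/p\Gamma$ is infinite for every prime $p$.

(ii) Every compactum with $\dim_\q=1$ is the orbit space of a free action of $\Gamma$ on a one-dimensional compactum if and only if $\Gamma$ has a closed subgroup isomorphic to $\prod_{p\in\mathcal P}A_p^\N$.
\end{theorem}

For $n\geq2$ the ``if'' part of (i) already follows from Theorem \ref{known}. By (ii), the group $\prod_{p\in\mathcal P}\z_p^\N$ cannot replace $\Gamma$ in Theorem \ref{main}.

All our actions come from one criterion, which does not mention groups. We say that a map $\gamma:Z\lo X$ {\em extracts $p$-th roots} if for every closed $F\subset X$ and every map $f:F\lo S^1\subset\mathbb C$ there is a map $h:\gamma^{-1}(F)\lo S^1$ with $h^p=f\circ\gamma$.

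\begin{theorem}\label{criterion}
Let $\gamma:Z\lo X$ be a $0$-dimensional map of compacta that extracts $p$-th roots for every $p\in P$. If $\dim_{\z[P^{-1}]}X\leq1$, then $\dim Z\leq1$.
\end{theorem}

Roots are required only of maps defined in $X$, and this is what keeps the groups abelian. In \cite{levin} obstructions are removed one at a time, and each new covering is built over the previous one. We instead collect all $K$-valued functions of finitely many roots into one space $Y(K)$, and prove that $Y(K)$ is acyclic modulo every $p\in P$.

Several ingredients are borrowed. Pull-backs of coverings of the circle, representative collections and the reduction to dimension one come from \cite{levin,abelian}. Adjoining roots of functions is Cole's construction from the theory of uniform algebras; see \cite{roots} for its relation to the divisibility of $H^1$ of closed subsets. The acyclicity proof uses cross-effects in the sense of Eilenberg and Mac Lane \cite{em}, with a connectivity estimate of the kind found in Dold and Puppe \cite{dp}.

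Dimension raising actions were first studied in connection with the Hilbert--Smith conjecture, a proof of which has been announced in \cite{hs}. By Yang's theorem \cite{yang}, an action of $A_p$ raises $\dim_\z$ by at most $3$. Theorem \ref{local} shows that no such bound holds for $A_p^\N$, even for free actions on one-dimensional compacta.

\section{Preliminaries}

A partial map on $X$ is a map defined on a closed subset of $X$. For a CW-complex $K$ we write $\edim X\leq K$ if every partial map from $X$ to $K$ extends over $X$. This relation depends only on the homotopy type of $K$ and passes to closed subsets. It implies $\edim X\leq\Sigma K$ \cite{dydak}. For a compactum $X$, the inequality $\dim_GX\leq n$ is equivalent to $\edim X\leq K(G,n)$. The countable closed sum theorem holds for $\dim_G$, and for $G\neq0$ we have $\dim_GX=0$ if and only if $\dim X=0$. See \cite{survey} for these facts, and \cite{engelking} for the classical theorems on covering dimension.

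We will use the following known results.

\begin{theorem}{\rm (\cite{intersection,dd})}\label{eb}
Let $K$ and $L$ be countable CW-complexes and $X$ a compactum with $\edim X\leq K*L$. For every partial map $f:F\lo K$ there is a compactum $T\subset X\setminus F$ such that $\edim T\leq L$ and $f$ extends over $X\setminus T$.
\end{theorem}

\begin{theorem}{\rm (\cite[Corollary 2.6]{levin})}\label{split}
A compactum with $\dim_\q\leq n$, $n\geq2$, is the union of a subset with $\dim_\q\leq1$ and a subset with $\dim\leq n-2$.
\end{theorem}

Enlarging the second subset to a $G_\delta$-set of the same dimension, we may take the first one to be a countable union of compacta with $\dim_\q\leq1$.

\begin{theorem}\label{orbits}
Let a metrizable profinite group $\Gamma$ act on a compactum $Z$.

(i) {\rm (\cite[Chapter III]{bredon})} If the orders of all finite continuous quotients of $\Gamma$ are invertible in a field $\mathbb F$, then $\dim_{\mathbb F}Z/\Gamma\leq\dim_{\mathbb F}Z$.

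(ii) {\rm (\cite{yang,brw})} If $\Gamma=A_p$, then $\dim_\z Z/\Gamma\leq\dim_\z Z+3$.
\end{theorem}

Part (i) is the transfer for finite groups combined with the continuity of \v Cech cohomology.

For a compactum $F$ we identify $H^1(F;\z)$ with the group of homotopy classes of maps $F\lo S^1$. This group is torsion free, and a map has a $p$-th root if and only if its class is divisible by $p$. Every compactum $X$ has a countable {\em representative} collection of partial maps to $S^1$, which means that every partial map to $S^1$ is homotopic to a restriction of a member of the collection \cite[Proposition 2.8]{levin}. To check that a map to $X$ extracts $p$-th roots, it is enough to check the members of such a collection.

Fix a non-empty set $P\subset\mathcal P$ and put $R=\z[P^{-1}]$. Fix also a sequence $p_1,p_2,\dots$ in $P$ in which every element of $P$ occurs infinitely often. Let $M(R,k)$ be the infinite telescope of maps $S^k\lo S^k$ of degrees $p_1,p_2,\dots$. Then $M(R,1)=K(R,1)$ and $M(R,k)\simeq\Sigma^{k-1}M(R,1)$. Hence $\dim_RX\leq1$ implies $\edim X\leq M(R,k)$ for all $k\geq1$.

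\begin{proposition}\label{powers}
{\rm (cf. \cite[Proposition 2.7]{levin})} Let $X$ be a compactum. If $\dim_RX\leq1$, then for every partial map $f$ to $S^1$ some power $f^k$ with $k=p_1\cdots p_j$ extends over $X$. If every partial map to $S^1$ has a positive power that extends over $X$, then $\dim_\q X\leq1$.
\end{proposition}
{\bf Proof.} For the first statement, extend $f$ to a map $X\lo M(R,1)$. Its image lies in a finite subtelescope, which we retract to its last circle. The hypothesis of the second statement makes $H^1(X;\q)\lo H^1(F;\q)$ surjective for every closed $F$, and this is equivalent to $\dim_\q X\leq 1$. $\black$

\begin{proposition}\label{acyclic}
Let $L$ be a connected CW-complex such that $\pi_1(L)$ is abelian and $\tilde H_*(L;\z_p)=0$ for every $p\in P$. Then $\edim X\leq L$ for every compactum $X$ with $\dim_RX\leq1$.
\end{proposition}
{\bf Proof.} We construct complexes $L=L_0\subset L_1\subset\cdots$ such that $L_k$ is $k$-connected, is $\z_p$-acyclic for all $p\in P$, and is obtained from $L_{k-1}$ by attaching cones over copies of $M(R,k)$.

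Suppose that $L_{k-1}$ is given. Then $\pi_k(L_{k-1})=H_k(L_{k-1};\z)$, by the Hurewicz theorem or, for $k=1$, by hypothesis. This group is $p$-divisible for every $p\in P$, since $H_k(L_{k-1};\z_p)=0$. Hence each of its elements is represented by a map $S^k\lo L_{k-1}$ that extends to a cellular map of the telescope $M(R,k)$. Attach cones along all these extensions. The resulting complex $L_k$ is $k$-connected, and it is $\z_p$-acyclic because $M(R,k)$ is.

The union of the $L_k$ is contractible. So a partial map $f$ from $X$ to $L$ extends to a map $g:X\lo L_k$ for some $k$. Suppose that $k\geq1$. The image of $g$ meets only finitely many of the open cones forming $L_k\setminus L_{k-1}$. In each of them take a smaller closed cone $C$ with the same vertex and with base $M\cong M(R,k)$. Since $\edim X\leq M$, we can redefine $g$ on $g^{-1}(C)$, without changing it on $g^{-1}(M)$, so that it takes values in $M$ there. Now $g$ misses all the vertices, and radial projection gives an extension of $f$ with values in $L_{k-1}$. After $k$ such steps we get an extension with values in $L$. $\black$

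\section{Proof of Theorem \ref{criterion}}

Let $D\subset\mathbb C$ be the closed unit disk and $C_j\subset S^1$ the group of $p_j$-th roots of unity. For $l\geq1$ the group $G_l=C_1\times\dots\times C_l$ acts on $D^l$ by coordinatewise multiplication. For a finite complex $K$ it also acts on the space $K^{G_l}$ of functions $\phi:G_l\lo K$, by $(g\phi)(a)=\phi(ga)$. The set
$$E_l(K)=\{(w,\phi)\in D^l\times K^{G_l}:\ \text{for every $j$, $|w_j|=1$ or $C_j$ fixes $\phi$}\}$$
is closed and invariant under the diagonal action. Put $Y_l(K)=E_l(K)/G_l$, denote its points by $[w,\phi]$, and define
$$\pi:Y_l(K)\lo D^l,\qquad \pi[w,\phi]=(w_1^{p_1},\dots,w_l^{p_l}).$$
Thus a point of $Y_l(K)$ is a point $b\in D^l$ together with a $K$-valued function of the roots $b_j^{1/p_j}$, which may depend on the choice of the $j$-th root only when $|b_j|=1$. The construction is functorial in $K$. For a point $*$, the map $\pi$ identifies $Y_l(*)$ with $D^l$.

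Divide $D$ into three cells: the point $1$, the arc $S^1\setminus\{1\}$ and the open disk. Give $D^l$ the product cell structure, and let $Y^s\subset Y_l(K)$ be the preimage of the $s$-skeleton. We identify $Y^0$ with $K^{G_l}$ by $\phi\mapsto[(1,\dots,1),\phi]$.

For a cell $c$ of $D^l$, let $Q_c$ be the ball obtained by taking a point, $[0,1]$ or $D$ for each factor of $c$ of dimension $0$, $1$ or $2$ respectively. Let $K_c\subset K^{G_l}$ be the set of functions fixed by all those $C_j$ for which the $j$-th factor of $c$ is the open disk. Then $K_c$ is a finite power of $K$. Define $Q_c\times K_c\lo Y_l(K)$ by $(t,\phi)\mapsto[w,\phi]$, where $w_j$ is $1$, $e^{2\pi i t_j/p_j}$ or any $p_j$-th root of $t_j$ in the three cases. The choice of roots does not matter, by the definition of $K_c$. This map is continuous, sends ${\rm int}\,Q_c\times K_c$ bijectively onto $\pi^{-1}(c)$, and sends $\partial Q_c\times K_c$ into $Y^{\dim c-1}$. By compactness we conclude that, naturally in $K$,
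\begin{equation}\label{cells}
Y^s=Y^{s-1}\cup\bigsqcup_{\dim c=s}Q_c\times K_c,
\quad\text{attached along the sets }\partial Q_c\times K_c .
\end{equation}
In particular $Y_l(K)$ is a compact ANR, by the adjunction theorem for ANRs \cite[Chapter VI]{hu}.

Embed $Y_l(K)$ in $Y_{l+1}(K)$ by $[w,\phi]\mapsto[(w,1),\phi']$, where $\phi'$ is the projection $G_{l+1}\lo G_l$ followed by $\phi$. Let $Y(K)=\bigcup_lY_l(K)$ with the direct limit topology. Embeddings of compact ANRs are cofibrations, so $Y(K)$ has the homotopy type of a CW-complex. Every compact subset of $Y(K)$ lies in some $Y_l(K)$.

\begin{proposition}\label{pi}
If $K$ is connected, then $Y(K)$ is path connected and $\pi_1(Y(K))$ is abelian.
\end{proposition}
{\bf Proof.} It is enough to prove this for each $Y_l(K)$. Choose a base point $*\in K$, and denote the constant function with this value also by $*$. By (\ref{cells}), $Y_l(K)$ is built from the wedge $Y_l(*)\vee K^{G_l}$ by attaching the spaces $Q_c\times K_c$, $\dim c\geq1$, along $(\partial Q_c\times K_c)\cup(Q_c\times\{*\})$. The latter set is connected, and its fundamental group maps onto that of $Q_c\times K_c$. Hence $Y_l(K)$ is path connected. Since $Y_l(*)$ is contractible, van Kampen's theorem shows that the inclusion $i:K^{G_l}\lo Y_l(K)$ is surjective on fundamental groups.

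Let $g\in G_l$, and let $u(t)$ be a path from $(1,\dots,1)$ to $g^{-1}$ in the torus $(S^1)^l$. Then $\phi\mapsto[u(t),\phi]$ is a homotopy from $i$ to $i\circ g$. During it the base point describes a loop in the contractible set $Y_l(*)$. So $i_*\circ g_*=i_*$ on $\pi_1(K^{G_l})$. This group is a product of at least two copies of $\pi_1(K)$, which $G_l$ permutes transitively. Therefore all the copies have the same image under $i_*$, namely the whole of $\pi_1(Y_l(K))$. Different copies commute, so this image is abelian. $\black$

\begin{proposition}\label{homology}
If $K$ is connected, then $\tilde H_*(Y(K);\z_p)=0$ for every $p\in P$.
\end{proposition}
{\bf Proof.} Homology is taken with coefficients in $\z_p$. Fix $k,l\geq1$, and choose $l'>l$ so that the order of $\Omega=C_{l+1}\times\dots\times C_{l'}$ is divisible by a power of $p$ greater than $k$. We show that the inclusion $Y_l(K)\subset Y_{l'}(K)$ induces zero on $H_k$.

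Identify $(K^\Omega)^{G_l}$ with $K^{G_{l'}}$ and define
$$\iota:Y_l(K^\Omega)\lo Y_{l'}(K),\qquad \iota[w,\phi]=[(w,1,\dots,1),\phi].$$
The inclusion equals $\iota\circ Y_l(\Delta)$, where $\Delta:K\lo K^\Omega$ is the diagonal. For $a\in\Omega$ let $\tau_a$ be the self-map of $Y_l(K^\Omega)$ induced by the translation of $K^\Omega$ by $a$. Then
$$\iota\tau_a[w,\phi]=[(w,1,\dots,1),a\phi]=[(w,a^{-1}),\phi].$$
Moving $a^{-1}$ to $(1,\dots,1)$ inside the torus $(S^1)^{l'-l}$, we see that
\begin{equation}\label{invariance}
\iota\circ\tau_a\simeq\iota .
\end{equation}

Choose a base point in $K$. For $b\in\Omega$ consider the self-map of $K^\Omega$ that replaces the $b$-th coordinate by the base point. These maps induce commuting idempotents $e_b$ on the homology of $Y_l(K^\Omega)$. For $S\subset\Omega$ put
$$\theta_S=\prod_{b\in S}(1-e_b)\prod_{b\notin S}e_b .$$
The $\theta_S$ are idempotents whose sum is $1$, and $(\tau_a)_*\theta_S=\theta_{a^{-1}S}(\tau_a)_*$.

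We claim that $\theta_S$ vanishes on $H_k(Y_l(K^\Omega))$ unless $1\leq|S|\leq k$. The operator $\theta_\emptyset$ factors through $H_k(Y_l(*))=0$. Suppose that $|S|>k$, and consider the filtration $Y^s$ of $Y_l(K^\Omega)$. By naturality, $\theta_S$ acts on the exact sequences of the pairs $(Y^s,Y^{s-1})$. By (\ref{cells}),
$$H_k(Y^s,Y^{s-1})=\bigoplus_{\dim c=s}H_{k-s}\big((K_c)^\Omega\big).$$
By the K\"unneth formula, the image of $\theta_S$ in $H_*((K_c)^\Omega)$ is a tensor product of $|S|$ copies of $\tilde H_*(K_c)$. As $K_c$ is connected, this image is zero in degrees below $|S|$. Hence $\theta_S$ vanishes on $H_k(Y^s,Y^{s-1})$ for every $s$. Passing to the images of an idempotent preserves exactness, so the claim follows by induction on $s$.

Now take $x\in H_k(Y_l(K))$ and put $y=Y_l(\Delta)_*x$. Then $(\tau_a)_*y=y$ for all $a\in\Omega$, and (\ref{invariance}) gives
$$\iota_*\theta_{a^{-1}S}\,y=\iota_*(\tau_a)_*\theta_S\,y=\iota_*\theta_S\,y .$$
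Thus in the sum
$$\iota_*y=\sum_{1\leq|S|\leq k}\iota_*\theta_S\,y$$
the terms are constant on each orbit of the translation action of $\Omega$ on its subsets. The stabilizer of a non-empty set $S$ acts freely on $S$, so its order is at most $|S|\leq k$. By the choice of $\Omega$, the number of sets in each orbit is then divisible by $p$. Hence $\iota_*y=0$. $\black$
\\\\
{\bf Proof of Theorem \ref{criterion}.} Let $\epsilon>0$. Since $\gamma$ is closed and has $0$-dimensional fibers, $X$ has a finite open cover $\mathcal U$ such that each $\gamma^{-1}(U)$, $U\in\mathcal U$, is a finite disjoint union of open sets of diameter less than $\epsilon$. Let $\nu:X\lo N$ be a canonical map to the nerve of $\mathcal U$. We will construct a map $\xi:Z\lo N^{(1)}$ to the $1$-skeleton such that, for every simplex $\sigma$ of $N$,
\begin{equation}\label{carrier}
\nu(\gamma(z))\in\sigma\quad\text{implies}\quad\xi(z)\in\sigma^{(1)} .
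\end{equation}
This is sufficient. Indeed, the preimages under $\xi$ of the open stars of the vertices cover $Z$, and no point lies in more than two of them. By (\ref{carrier}) each of them is contained in some $\gamma^{-1}(U)$, and so splits into disjoint open sets of diameter less than $\epsilon$. As $\epsilon$ is arbitrary, $\dim Z\leq1$.

Each graph $\sigma^{(1)}$ is connected. By Propositions \ref{acyclic}, \ref{pi} and \ref{homology}, every partial map from $X$ to $Y(\sigma^{(1)})$ extends over $X$ up to homotopy. It then extends exactly, by the homotopy extension theorem applied in one of the ANRs $Y_l(\sigma^{(1)})$. Induction on the dimension of simplices therefore yields, for some $l$, a map
$$\psi:X\lo Y_l(N^{(1)})\quad\text{with}\quad\psi(\nu^{-1}(\sigma))\subset Y_l(\sigma^{(1)})\ \text{ for every }\sigma .$$
Write $\pi\circ\psi=(f_1,\dots,f_l)$ and $F_j=f_j^{-1}(S^1)$. By hypothesis there are maps $h_j:\gamma^{-1}(F_j)\lo S^1$ with $h_j^{p_j}=f_j\circ\gamma$.

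For $z\in Z$, call a representative $(w,\phi)$ of $\psi(\gamma(z))$ {\em adapted to $z$} if $w_j=h_j(z)$ whenever $\gamma(z)\in F_j$. Such representatives exist. Any two of them differ by an element of the product of the groups $C_j$ with $\gamma(z)\notin F_j$. For these $j$ we have $|w_j|<1$, so $C_j$ fixes $\phi$. Thus $\phi$ is determined by $z$, and we define $\xi(z)$ to be the value $\phi(1)$ at the identity of $G_l$. Property (\ref{carrier}) is clear.

It remains to check continuity. Let $z_i\to z$, and let $(w^i,\phi^i)$ be adapted to $z_i$. It is enough to find a subsequence along which $\xi(z_i)\to\xi(z)$. So we may assume that $(w^i,\phi^i)\to(w,\phi)$ and that the set $J=\{j:\gamma(z_i)\notin F_j\}$ does not depend on $i$. Then $(w,\phi)$ represents $\psi(\gamma(z))$. For $j\notin J$ we have $\gamma(z)\in F_j$ and $w_j=h_j(z)$. For $j\in J$ the group $C_j$ fixes every $\phi^i$, and hence fixes $\phi$. Acting by an element of $\prod_{j\in J}C_j$, we can therefore make $(w,\phi)$ adapted to $z$ without changing $\phi$. Hence $\xi(z)=\phi(1)=\lim\phi^i(1)=\lim\xi(z_i)$. $\black$

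\section{Proofs of Theorems \ref{main} and \ref{local}}

The orbit map of a Cantor group action is $0$-dimensional. If finite groups $\Gamma_i$, $i\in\N$, act on compacta $Z_i$ with $Z_i/\Gamma_i=X$, then $\prod\Gamma_i$ acts on the pull-back of the maps $Z_i\lo X$ with orbit space $X$. The isotropy group of a point of the pull-back is the product of the isotropy groups of its coordinates.

\begin{proposition}\label{hereditary}
Suppose that the orbit map $\gamma:Z\lo X$ of a Cantor group action on a compactum extracts $p$-th roots for every prime $p$. Then $\dim\gamma^{-1}(A)=\dim_\q A$ for every non-empty closed $A\subset X$.
\end{proposition}
{\bf Proof.} Put $n=\dim_\q A$. Theorem \ref{orbits}(i) gives $\dim\gamma^{-1}(A)\geq n$, so we may assume that $n$ is finite. By Hurewicz's theorem, $\dim\gamma^{-1}(B)\leq\dim B$ for every $B\subset X$. This settles the case $n=0$. The restriction of $\gamma$ over any closed set still extracts roots, so the case $n=1$ is Theorem \ref{criterion} with $P=\mathcal P$.

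For $n\geq2$ we argue as in \cite{levin}. By Theorem \ref{split}, $A=B\cup\bigcup_iA_i$ with $\dim B\leq n-2$, $A_i$ compact and $\dim_\q A_i\leq1$. Then $\dim\gamma^{-1}(B)\leq n-2$, and $\dim\bigcup_i\gamma^{-1}(A_i)\leq1$ by the case $n\leq 1$ and the sum theorem. The Menger--Urysohn formula gives $\dim\gamma^{-1}(A)\leq n$. $\black$
\\\\
{\bf Proof of Theorem \ref{main}.} Let $(f_i,q_i)$, $i\geq1$, run through all pairs consisting of a member $f_i:F_i\lo S^1$ of a countable representative collection on $X$ and a prime $q_i$. Put $T_0=X_0$. We construct pairwise disjoint closed sets $T_0,T_1,\dots$ with $\dim_\q T_i\leq1$, and for $i\geq1$ actions of cyclic groups $\z_{m_i}$ on compacta $Z_i$ with orbit maps $\gamma_i:Z_i\lo X$, such that

(a) the action is trivial over $T_i$ and free over $X\setminus T_i$;

(b) $f_i\circ\gamma_i$ has a $q_i$-th root on $\gamma_i^{-1}(F_i)$.

At step $i$ put $T=T_0\cup\dots\cup T_{i-1}$, so that $\dim_\q T\leq1$. By Proposition \ref{powers} applied to $f_i|F_i\cap T$, there are $k\geq1$ and a map $b:F_i\cup T\lo S^1$ with $b|F_i=f_i^k$. Put $m_i=kq_i$, and let $M$ be the circle with a $2$-cell attached by a map of degree $m_i$. The join $M*M(\q,1)$ is simply connected and acyclic, hence contractible. By Theorem \ref{eb} there is a compactum $T_i$, disjoint from $F_i\cup T$, such that $\dim_\q T_i\leq1$ and $b$ extends to a map $\beta:X\setminus T_i\lo M$.

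Take a function $t:X\lo[0,1]$ whose zero set is $T_i$. The formula $x\mapsto(\beta(x),t(x))$ defines a map from $X$ to the cone over $M$ that sends $T_i$ to the vertex. The group $\z_{m_i}$ acts on the cone over the universal covering $\tilde M$ of $M$, freely off the vertex, and the orbit space is the cone over $M$. Let $Z_i$ be the pull-back of this action to $X$. Then (a) holds.

Over $S^1\subset M$ the covering $\tilde M\lo M$ is the $m_i$-th power map of a circle. So the $\tilde M$-coordinate gives a map $u:\gamma_i^{-1}(F_i)\lo S^1$ with $u^{kq_i}=(f_i\circ\gamma_i)^k$. As $H^1(\gamma_i^{-1}(F_i);\z)$ is torsion free, $f_i\circ\gamma_i$ is homotopic to $u^{q_i}$. This proves (b).

Let $Z'$ be the pull-back of all the $\gamma_i$, with the action of $\Gamma'=\prod_i\z_{m_i}$. Let $\Gamma'\times\Gamma$ act on $Z=Z'\times\Gamma$, the second factor acting by translations. The groups $\Gamma'\times\Gamma$ and $\Gamma$ are isomorphic, since each is a product of primary cyclic groups in which every such group occurs countably infinitely often. Thus $\Gamma$ acts on $Z$ with orbit space $X$.

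By (b), the projection $\gamma$ extracts $p$-th roots for all primes $p$, and (i) follows from Proposition \ref{hereditary}. The sets $T_i$ are pairwise disjoint. So by (a) the isotropy group is $\z_{m_i}$ over $T_i$, $i\geq1$, and is trivial over all other points, including those of $X_0$. Finally, $\dim\bigcup_{i\geq1}\gamma^{-1}(T_i)\leq1$ by (i) and the sum theorem. This proves (ii) and (iii). $\black$
\\\\
{\bf Proof of Theorem \ref{local}.} By Theorem \ref{criterion} it suffices to construct actions whose orbit maps extract $p$-th roots for all $p\in P$. The compacta obtained cannot be $0$-dimensional, by Theorem \ref{orbits}(i).

(i) This construction applies to any compactum $X$. Let $(f_i,q_i)$ run through all pairs consisting of a member of a countable representative collection and a prime in $P$, each pair occurring infinitely often. Extend $f_i$ to $\bar f_i:X\lo D$ and put
$$Z=\{(x,w)\in X\times D^\N:\ w_i^{q_i}=\bar f_i(x)\text{ for all }i\}.$$
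The group $\prod_i\z_{q_i}\cong\prod_{p\in P}\z_p^\N$ acts by multiplying the coordinates $w_i$ by roots of unity. The orbit space is $X$, and the coordinates $w_i$ are the required roots.

(ii) Let $\mathbb S$ be the solenoid obtained as the inverse limit of circles under the power maps of degrees $p_1,p_2,\dots$. The kernel of its projection to the first circle is $\prod_{p\in P}A_p$. Let $g_1,g_2,\dots:X\lo S^1$ represent all elements of the countable group $H^1(X;\z)$, with repetitions allowed. Let $\gamma:Z\lo X$ be the pull-back of $\mathbb S^\N\lo(S^1)^\N$ by $(g_1,g_2,\dots)$. Then $\prod_{p\in P}A_p^\N$ acts freely on $Z$ with orbit space $X$. Each $g_i\circ\gamma$ has roots of all degrees that are products of primes from $P$.

Let $f:F\lo S^1$ be a partial map and $p\in P$. By Proposition \ref{powers}, $f^k$ is homotopic to some $g_i|F$, where $k$ is a product of primes from $P$. So $k$ times the class of $f\circ\gamma$ is divisible by $kp$ in the torsion free group $H^1(\gamma^{-1}(F);\z)$. Hence $f\circ\gamma$ has a $p$-th root. $\black$

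\section{Proof of Theorem \ref{groups}}

Both necessity statements rest on the following example.

\begin{proposition}\label{example}
Let $p$ be a prime, $q$ a power of $p$ and $d\geq2$. There is a compactum $X$ with $\dim_\q X=1$ such that $H^d(W;\z_p)\neq0$ whenever $X$ is the orbit space of a free action on a compactum $W$ of an abelian profinite group $\Lambda$ with $q\Lambda=0$. In particular, $H^d(X;\z_p)\neq0$.
\end{proposition}
{\bf Proof.} For a compactum $V$, an open set $U\subset V$ and a map $g:\overline U\lo S^1$, consider the compactum
$$V[U,g]=\{(x,t)\in V\times S^1:\ t=g(x)\text{ if }x\in U\}.$$
The fibers of its projection to $V$ are points and circles.

We first show that if $g=f^p$, then this projection is injective on $H^*(\,\cdot\,;\z_p)$. Put $C=V\setminus U$. Then $V=\overline U\cup C$, while $V[U,g]$ is the union of the graph of $g$ and $C\times S^1$. In both cases the two pieces intersect in a copy of $\partial U$. Suppose that $u\in H^*(V;\z_p)$ pulls back to zero. Then $u$ vanishes on $\overline U$ and on $C$. By the Mayer--Vietoris sequences, $u=\delta v$, where $v\in H^*(\partial U;\z_p)$ is a sum of restrictions of classes on $\overline U$ and on $C\times S^1$. The generator of $H^1(S^1;\z_p)$ restricts to the class of $f^p$ on $\partial U$, which is zero modulo $p$. So $v$ is already a sum of restrictions from $\overline U$ and $C$, and $u=0$.

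We now build two inverse sequences and maps $\lambda_i:V_i'\lo V_i$. Start with $V_0=V_0'=S^d$ and $\lambda_0={\rm id}$. Given an open set $U_i\subset V_i$ and a map $f_i:\overline U_i\lo S^1$, put
\begin{gather*}
V_{i+1}=V_i[U_i,f_i^{pq}],\qquad V'_{i+1}=V'_i[\lambda_i^{-1}(U_i),(f_i\circ\lambda_i)^p],\\
\lambda_{i+1}(x,t)=(\lambda_i(x),t^q).
\end{gather*}
Let $\lambda:X'\lo X$ be the induced map of the inverse limits.

Choose the pairs $(U_i,f_i)$ as follows. Once $V_i$ is constructed, fix a countable representative collection on it. By a diagonal enumeration, arrange that for each member $f:F\lo S^1$ of this collection there is $j\geq i$ such that $U_j$ is the interior of the preimage of $F$ in $V_j$ and $f_j$ is induced by $f$. Then every partial map $g:A\lo S^1$ on $X$ is homotopic to the pull-back of some $f_j$ for which $A$ projects into $U_j$. Over $U_j$ the map $f_j^{pq}$ agrees with the coordinate $t$ of $V_{j+1}$. Hence $g^{pq}$ extends over $X$, and $\dim_\q X\leq1$ by Proposition \ref{powers}.

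Let $G$ be a finite abelian group with $qG=0$. We claim that $\lambda_i^*=0$ on $H^1(V_i;G)$. This is clear for $i=0$. The map $\lambda_{i+1}$ is the composition
$$V'_{i+1}\lo V_i[U_i,f_i^p]\lo V_{i+1},\qquad(x,t)\mapsto(\lambda_i(x),t)\mapsto(\lambda_i(x),t^q).$$
The second map has degree $q$ on the circle fibers. So the pull-back to $V_i[U_i,f_i^p]$ of any class in $H^1(V_{i+1};G)$ vanishes on every fiber over $V_i$. These fibers are connected, so by the Leray spectral sequence the pulled back class comes from $H^1(V_i;G)$. Its further pull-back to $V'_{i+1}$ then factors through $\lambda_i^*$ and is zero by induction. This proves the claim. By continuity, $\lambda^*=0$ on $H^1(X;G)$.

Let $u\in H^d(X;\z_p)$ be the pull-back of the generator of $H^d(S^d;\z_p)$. By the injectivity proved above and by continuity, $\lambda^*u\neq0$. In particular $\dim X>0$, so $\dim_\q X=1$.

Now let $W$ and $\Lambda$ be as in the statement. For an open subgroup $\Lambda'\subset\Lambda$, the covering $W/\Lambda'\lo X$ is classified by an element of $H^1(X;\Lambda/\Lambda')$. Hence $\lambda$ lifts to $W/\Lambda'$, and $u$ has non-zero pull-back to $W/\Lambda'$. Since $W$ is the inverse limit of these coverings, $u$ has non-zero pull-back to $W$. $\black$
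\\\\
{\bf Proof of Theorem \ref{groups}.} Write $\Gamma=\prod_p\Gamma_p$, where $\Gamma_p$ is a pro-$p$ group, and let $\Gamma^{(p)}$ be the product of all factors other than $\Gamma_p$. Applying Theorem \ref{orbits}(ii) $r$ times and then Theorem \ref{orbits}(i), we get
\begin{equation}\label{bound}
\dim_{\z_p}Z/(A_p^r\times\Gamma^{(p)})\leq\dim Z+3r
\end{equation}
for every action of $A_p^r\times\Gamma^{(p)}$ on a compactum $Z$.

(i) If every $\Gamma/p\Gamma$ is infinite, then $\Gamma/p\Gamma\cong\z_p^\N$, and $\Gamma$ maps onto $\prod_{p\in\mathcal P}\z_p^\N$. Let $\Gamma$ act through this quotient on the compactum constructed in the proof of Theorem \ref{local}(i) with $P=\mathcal P$. By Proposition \ref{hereditary} that compactum has dimension $\dim_\q X$.

Conversely, suppose that $\Gamma/p\Gamma$ is finite. Then $\Gamma_p$ is a quotient of some $A_p^r$. By (\ref{bound}), every action of $\Gamma$ on an $n$-dimensional compactum has an orbit space with $\dim_{\z_p}\leq n+3r$. The disjoint union of an $n$-cube and the compactum of Proposition \ref{example} with $d>n+3r$ has $\dim_\q=n$ and is not such an orbit space.

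(ii) Suppose that $\Gamma$ has a closed subgroup $\Gamma_0\cong\prod_{p\in\mathcal P}A_p^\N$, and let $\dim_\q X=1$. By Theorem \ref{local}(ii), $X=Z/\Gamma_0$ for a free action on a one-dimensional compactum $Z$. The induced action of $\Gamma$ on $\Gamma\times_{\Gamma_0}Z$ is free and has orbit space $X$. The compactum $\Gamma\times_{\Gamma_0}Z$ maps to the $0$-dimensional space $\Gamma/\Gamma_0$ with fibers homeomorphic to $Z$, so it is one-dimensional.

Conversely, suppose that there is no such subgroup. Then some $\Gamma_p$ contains no copy of $A_p^\N$. This means that its Pontryagin dual, a countable abelian $p$-group, does not map onto $\bigoplus_\N\z_{p^\infty}$. The divisible part of the dual therefore has finite rank $r$. Its reduced part has bounded exponent. Otherwise a basic subgroup would be a direct sum of cyclic groups of unbounded orders \cite[Chapter VI]{fuchs}. Such a sum maps onto $\bigoplus_\N\z_{p^\infty}$, and the map would extend to the whole dual by injectivity. Hence $\Gamma_p\cong A_p^r\times\Lambda$, where $q\Lambda=0$ for some power $q$ of $p$.

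Take the compactum $X$ of Proposition \ref{example} for this $q$ and for $d>1+3r$. Suppose that $X=Z/\Gamma$ for a free action on a one-dimensional compactum $Z$. Then $\Lambda$ acts freely on $W=Z/(A_p^r\times\Gamma^{(p)})$ with orbit space $X$, so $H^d(W;\z_p)\neq0$. This contradicts (\ref{bound}). $\black$

\end{document}
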